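# Two fixed points suffice: universality of theories of semirings with fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, De and Kuznetsov proved that every recursively enumerable (r.e.) theory of semirings with fixed points that is sound for languages is $\Sigma^0_1$-complete. We weaken the hypotheses of this theorem and strengthen its conclusion. It suffices to assume the associative and distributive laws and the unfolding equations of two explicit linear fixed points. None of these six axioms can be omitted. Every r.e. preorder then reduces to provable inclusion. If addition is commutative, provable equality is a universal r.e. equivalence relation. For idempotent semirings the single relation $t=b+(a+b)t(a+b)$ suffices. We also answer the decidability question left open by Das, De and Kuznetsov: the equational theory of pure $\mu$-semirings is decidable in polynomial time.

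## 1. Introduction

### Previous results

The $\mu$-expressions are built from letters, variables, $0$ and $1$ using $+$, $\cdot$ and a binder $\mu x$. In the language model $\mathcal L$, these operations denote union, concatenation and least fixed point.

Das, De and Kuznetsov [1] study the theory whose axioms are the semiring axioms not mentioning $1$, together with all instances of the scheme $\mu x\,e(x)=e(\mu x\,e(x))$. Their main theorem is:

> Every r.e. extension of this theory that is sound for $\mathcal L$ is $\Sigma^0_1$-complete.

This covers Conway $\mu$-semirings, Park $\mu$-semirings and Chomsky algebras. The proof constructs a new system of nested fixed points for each Turing machine and input. The authors leave open whether the equational theory of pure $\mu$-semirings [7] is decidable.

To my knowledge, this is the strongest previous result on these theories. Its method, effective inseparability, was used earlier by Kuznetsov for action logic [2]. The method also gives undecidability and $\Sigma^0_1$-completeness for Kleene algebra with commutativity conditions [3, 4]. Those results were recently refined in [5] and formalised in [6].

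### New results

Fix two letters $a,b$ (two free variables would serve equally well), and put
$$s=a+b,\qquad t=\mu x\,(b+(sx)s),\qquad r=\mu x\,((x+a)+x).$$
A *term* is an expression built from $a,b,t,r$ using only $+$ and $\cdot$. We treat $t$ and $r$ as constants. The *degree* of a term is the largest number of occurrences of $t$ in a monomial of its expansion.

A *theory* is a set of equations between terms that is a congruence for $+$ and $\cdot$. Every equational theory of $\mu$-expressions restricts to a theory in this sense, and lower bounds for the restriction apply to the whole theory.

Let $\mathsf B$ be the theory generated by the following axioms:

1. $(x+y)+z=x+(y+z)$;
2. $(xy)z=x(yz)$;
3. $x(y+z)=xy+xz$;
4. $(x+y)z=xz+yz$;
5. $t=b+(st)s$;
6. $r=(r+a)+r$.

There is no $0$ or $1$, and addition is not assumed commutative or idempotent. We write $e\sqsubseteq f$ for the equation $(f+e)+f=f$. For languages it expresses inclusion.

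By induction on word length, axiom 5 has exactly one solution in languages:
$$M=\{ubv: u,v\in\{a,b\}^*,\ |u|=|v|\}.$$
Call a set of equations *sound* if each of them holds in languages with $t=M$ and with **some** language in place of $r$. Soundness for $\mathcal L$ is the case $r=\{a\}$. Our notion also admits, for example, theories of greatest fixed points.

**Theorem 1 (main theorem).** *Let $T$ be a sound r.e. theory containing $\mathsf B$.*

*(a) For every r.e. preorder $\preceq$ on $\mathbb N$ there is a computable sequence $(e_i)$ of terms of degree $3$ such that*
$$i\preceq j\iff \mathsf B\vdash e_i\sqsubseteq e_j\iff T\vdash e_i\sqsubseteq e_j .$$
*In particular, $T$ is $\Sigma^0_1$-complete.*

*(b) If addition is commutative in $T$, then provable equality in $T$ is a universal r.e. equivalence relation. That is, for every r.e. equivalence relation $\simeq$ there is a computable sequence $(e_i)$ with $i\simeq j\iff T\vdash e_i=e_j$.*

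*(c) There is an equation $\eta$, true in $\mathcal L$ and unprovable in $T$, with the following property. Every theory that contains $\mathsf B$ and does not prove $\eta$, whether sound or not, is undecidable, and is $\Sigma^0_1$-complete if it is r.e.*

Part (a) contains the main theorem of [1]. Part (b) applies to all the theories of [1], including those of Conway $\mu$-semirings, Park $\mu$-semirings and Chomsky algebras. Part (c) replaces soundness by the unprovability of one equation.

Universality is strictly stronger than $\Sigma^0_1$-completeness. For example, the equivalence relation whose only non-singleton class is the halting set is $\Sigma^0_1$-complete, but no relation with two undecidable classes reduces to it.

For idempotent semirings, one fixed point suffices. Call a term without $r$ a *polynomial*, and write $L(p)$ for its language. Let $\mathsf I$ be the theory of polynomials generated by axioms 1–5, $x+y=y+x$ and $x+x=x$. Write $p\le q$ for $p+q=q$.

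**Theorem 2.**

*(a) Parts (a) and (b) of Theorem 1 hold with $\mathsf I$ in place of $\mathsf B$ and polynomials in place of terms. In particular, the word problem of the one-relator idempotent semiring*
$$\langle a,b,t\mid t=b+(a+b)t(a+b)\rangle$$
*is a universal r.e. equivalence relation.*

*(b) There is a fixed polynomial $Q$ of degree $3$ such that, for input polynomials $p$ of degree $1$, the problem $T\vdash p\le Q$ is $\Sigma^0_1$-complete for every sound r.e. $T\supseteq\mathsf I$. The problem $L(p)\subseteq L(Q)$ is $\Pi^0_1$-complete.*

*(c) Degree $3$ is optimal: the problem $\mathsf I\vdash p\le q$ is decidable for arbitrary $p$ and for $q$ of degree at most $2$.*

**Theorem 3.** *Any five of the six axioms of $\mathsf B$ are contained in a decidable theory that is sound for $\mathcal L$.*

Theorem 3 concerns these six axioms. It does not determine which laws are needed when the entire unfolding scheme is available.

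**Theorem 4.** *The equational theory of pure $\mu$-semirings is decidable in deterministic polynomial time.*

### Method and credit

We construct a polynomial $Q$ modulo which the unfolding of $t$ follows the computation tree of a universal nondeterministic machine. A prefix of a word lies in $M$ exactly when it has odd length and its middle letter is $b$. Thus $M$ relates position $j$ to position $2j$, which is enough to check a queue machine that writes twice as fast as it reads.

Describing invalid computations by a grammar goes back to Hartmanis [10]. Proving inclusions by finite unfolding follows [1, 2]. The idea of obtaining additive idempotents from unguarded fixed points is from [1]. Universality of provable equivalence and implication was studied for arithmetic in [8, 9].

## 2. Simulating a machine with one fixed point

In this section we work in $\mathsf I$. We identify a polynomial with its finite set of monomials, which are nonempty words over $\{a,b,t\}$. We fix a computable way to write each such nonempty set as a term. Auxiliary factors may contain the empty word; this is only notation. Positions in words are numbered from $0$.

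Induction on $n$ gives
$$\mathsf I\vdash\ t=\sum_{i<n}s^ibs^i+s^nts^n. \tag{U}$$
Put
$$\widehat M=M\cup\{utv:u,v\in\{a,b\}^*,\ |u|=|v|\}.$$
Let $\widehat L(q)$ be the language over $\{a,b,t\}$ obtained by substituting $\widehat M$ for $t$ in $q$. By (U), each word of $\widehat M$ is provably below $t$. Monotonicity therefore gives
$$w\in\widehat L(q)\ \Longrightarrow\ \mathsf I\vdash w\le q. \tag{C}$$

### Queue machines

A *queue machine* has finitely many states, a finite queue alphabet and a finite set $\Delta$ of transitions. A transition $\delta$ has a source state and a target state. It removes a symbol $\mathrm{in}(\delta)$ from the front of the queue and appends exactly two symbols, $\mathrm{out}_0(\delta)$ and then $\mathrm{out}_1(\delta)$.

The machine may be nondeterministic. It starts in a specified state with one specified symbol in the queue. There is a distinguished *alarm state*, which no transition leaves.

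A *run* is a nonempty finite sequence $\rho=\delta_0\cdots\delta_{n-1}$ of transitions executable from the initial configuration. It is an *alarm run* if it ends in the alarm state. It is *safe* if neither it nor any extension of it is an alarm run.

Number the queue symbols from $0$ in order of arrival. Step $j$ removes symbol $j$ and appends symbols $2j+1$ and $2j+2$. Hence, if $\rho$ has length $n=2j+1+d$ with $d\in\{0,1\}$, then $\rho\delta'$ is a run exactly when

- **(R1)** the source of $\delta'$ is the target of $\delta_{n-1}$, and
- **(R2)** $\mathrm{in}(\delta')=\mathrm{out}_d(\delta_j)$.

### The encoding

Identify $\Delta$ with $\{3,\dots,h\}$ and put $k=2h+1$. The *code* of a transition $\delta$ is
$$\bar\delta=bb\,a^{\delta-2}\,b\,a^{k-\delta-1}.$$
It has length $k$, begins with $bba$, ends with $a$, and has $b$ exactly at positions $0$, $1$ and $\delta$. The code $\bar\rho$ of a run is the concatenation of the codes of its transitions.

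Let $G=\{a,b\}^k\setminus\{a^k\}$. To a run $\rho$ of length $n$ we associate the polynomial of degree $1$
$$[\rho]=\bar\rho\;t\;G^{\,n}\,b^k .$$

Let $S$ be the set of all words over $\{a,b\}$ of length at most $4k$, including the empty word. Put $D=S+tS$. Let $E$ be the sum of the following *error patterns*:

- **(E1)** $D\,\bar\delta\,x$, whenever the target of $\delta$ is not the alarm state, and $x\in\{a,b\}^k$ is not the code of a transition whose source is that target;
- **(E2)** $t\;s^{(1+d)k-2\delta-1}\,\bar\delta'$, whenever $\delta,\delta'\in\Delta$, $d\in\{0,1\}$ and $\mathrm{in}(\delta')\ne\mathrm{out}_d(\delta)$.

The exponent in (E2) is nonnegative because $k=2h+1$. Finally, put
$$Q=ED+E\,t\,D+D\,t\,a^kD .$$
This polynomial has degree $3$.

Call a word over $\{a,b\}$ *dense* if it has no factor $a^{2k}$.

**Lemma 5.** *Every dense word belongs to $L(D)$.*

*Proof.* Let $w$ be dense. If $|w|\le4k$, then $w\in S$. Otherwise put $m=\lfloor(|w|-1)/2\rfloor\ge 2k$. Some position $c$ with $m-2k<c\le m$ carries $b$. The prefix of length $2c+1$ then belongs to $M$, and fewer than $4k$ letters follow it. ∎

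**Lemma 6.** *Let $\rho$ be a run that is not an alarm run, and let $x\in\{a,b\}^k$. If $\bar\rho x$ is not the code of a run, then $\bar\rho x\in L(E)$.*

*Proof.* Write $\rho=\delta_0\cdots\delta_{n-1}$, with $n=2j+1+d$ and $d\in\{0,1\}$. Suppose first that $x$ is not the code of a transition satisfying (R1). Then (E1) applies, because $\bar\delta_0\cdots\bar\delta_{n-2}$ is dense.

Otherwise $x=\bar\delta'$ and (R2) fails. Position $c=jk+\delta_j$ of $\bar\rho$ carries $b$, and
$$nk-(2c+1)=(1+d)k-2\delta_j-1\ge0 .$$
So the prefix of length $2c+1$ belongs to $M$, and (E2) applies with $\delta=\delta_j$. ∎

**Lemma 7 (unfolding follows the machine).** *If $\rho$ is safe, then*
$$\mathsf I\vdash\ Q+[\rho]=Q+\sum_{\delta:\ \rho\delta\text{ is a run}}[\rho\delta],$$
*where an empty sum is omitted.*

*Proof.* Let $n$ be the length of $\rho$. Unfolding $t$ to depth $k$ by (U) shows that $[\rho]$ equals the sum of all monomials of two kinds:
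$$\bar\rho\,x\,t\,y\,v\,b^k\quad(x,y\in\{a,b\}^k),\qquad\qquad \bar\rho\,m\,v\,b^k\quad(m\in M,\ |m|<2k).$$
In both cases $v$ ranges over $G^n$.

The monomials of the first kind in which $\bar\rho x$ codes a run and $y\ne a^k$ are exactly the monomials of the polynomials $[\rho\delta]$. By (C), it suffices to show that all the others lie in $\widehat L(Q)$.

Each transition code, each word of $G$ and each word $m$ above contains $b$ and has no factor $a^k$. Hence $\bar\rho x$, $yvb^k$ and $\bar\rho mvb^k$ are dense, as are all their factors.

Consider a remaining monomial of the first kind. If $y=a^k$, it lies in $\widehat L(Dta^kD)$ by Lemma 5. Otherwise $\bar\rho x$ is not the code of a run, and the monomial lies in $\widehat L(EtD)$ by Lemmas 5 and 6.

Now let $w$ be a monomial of the second kind. Let $\pi$ be the longest run whose code is a prefix of $w$. It extends or equals $\rho$, so it is not an alarm run. Since $\bar\pi$ ends with $a$ and $w$ ends with $b^k$, we can write $w=\bar\pi xw'$ with $|x|=k$. By maximality and Lemma 6, $\bar\pi x\in L(E)$. As $w'$ is dense, $w\in L(ED)$. ∎

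**Lemma 8 (an alarm gives a counterexample).** *Let $\rho$ be an alarm run of length $n$, and put $W_\rho=\bar\rho\,b^{(n+1)k+1}$. Then:*

*(i) for any run $\pi$, we have $W_\rho\in L([\pi])$ if and only if $\pi$ is a prefix of $\rho$;*

*(ii) $W_\rho$ has no factor $a^k$, and $W_\rho\notin L(Q)$.*

*Proof.* (i) If $\rho=\pi\sigma$, then
$$W_\rho=\bar\pi\,\bigl(\bar\sigma\,b\,b^{|\sigma|k}\bigr)\,b^{|\pi|k}\,b^k\in L([\pi]).$$
Conversely, if $W_\rho\in L([\pi])$, then $\bar\pi$ is a prefix of $W_\rho$. Since it ends with $a$, it is a prefix of $\bar\rho$.

(ii) The form of the codes shows that $a^k$ does not occur. This excludes the third summand of $Q$. To exclude the other two, we show that no prefix of $W_\rho$ lies in $L(E)$.

Write $\rho=\delta_0\cdots\delta_{n-1}$. The factor $bba$ starts in $W_\rho$ only at positions $0,k,\dots,(n-1)k$. So every occurrence of a transition code in $W_\rho$ is one of the $n$ blocks $\bar\delta_i$.

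Suppose that a prefix matches (E1), with $\bar\delta$ as block $i$. The target of $\delta$ is not the alarm state, so $i<n-1$. Thus $x=\bar\delta_{i+1}$, contradicting (R1).

Suppose that a prefix matches (E2), with $\bar\delta'$ as block $i$. Let $c$ be the middle position of the word substituted for $t$. Then
$$ik=2c+1+(1+d)k-2\delta-1,\qquad\text{so}\qquad 2(c-\delta)=(i-1-d)k .$$
Since $k$ is odd, there is an integer $j$ with $i=2j+1+d$ and $c=jk+\delta$. From $c\ge0$ and $\delta<k$ we get $j\ge 0$, and hence $j<i$. Position $c$ carries $b$ and $\delta\ge3$, so $\delta=\delta_j$. Now (R2) gives $\mathrm{in}(\delta')=\mathrm{out}_d(\delta)$, contrary to (E2). ∎

## 3. Universality

### A fixed machine

A *program* is a Turing machine started on a blank tape. It is deterministic except for an instruction that chooses a bit. It can terminate in two ways: it can *stop*, or it can *raise the alarm*. Number the programs effectively. Take a universal program that first chooses a string $1^n0$ and then simulates program $n$.

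A queue machine can simulate this universal program. Indeed, a queue machine allowed to append one or two symbols per step is a Turing machine with a circular tape, on which the head moves in one direction and may insert cells. Such clockwise machines simulate ordinary Turing machines [11]: a move in the other direction is carried out by one pass around the tape. A choice of a bit is implemented by two alternative transitions.

To append exactly two symbols, pad with a new symbol $\square$. In every non-terminating state, add a transition that removes $\square$, appends $\square\square$ and keeps the state. The queue always contains a symbol other than $\square$, so each simulated step is delayed only finitely. Stopping is represented by a non-alarm state without outgoing transitions.

Fix this queue machine, and with it $k$ and $Q$. From $n$ we can compute a run $\rho_n$ whose extensions form the computation tree of program $n$, with each step subdivided into finitely many steps. This tree branches only where the program chooses a bit.

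### The reduction

**Proposition 9.** *Let $R$ be an r.e. relation on polynomials such that*
$$pRq\ \Longrightarrow\ \text{every word of }L(p)\text{ without a factor }a^k\text{ lies in }L(q). \tag{$*$}$$
*Let $\preceq$ be an r.e. preorder on $\mathbb N$. There is a computable sequence $(p_i)$ of polynomials of degree $3$, all with language $L(Q)$, such that*
$$i\preceq j\ \Longrightarrow\ \mathsf I\vdash p_i\le p_j,\qquad\qquad i\not\preceq j\ \Longrightarrow\ (p_i,p_j)\notin R .$$

*Proof.* We describe a program which, by Kleene's recursion theorem, may use its own index $n$. It chooses bits $\xi_0,\xi_1,\dots$. Let $N_m$ be the set of extensions of $\rho_n$ whose last step chooses $\xi_m$. For $\rho\in N_m$ and $i\le m$, let $\xi_i(\rho)$ be the value chosen along $\rho$. Put
$$p_i=Q+\sum\{[\rho]:\rho\in N_i,\ \xi_i(\rho)=1\}.$$

At stage $m=0,1,\dots$ the program does the following.

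1. Choose $\xi_m$.
2. Compute $N_0,\dots,N_m$, and hence $p_0,\dots,p_m$. To do this, follow every branch of the queue machine from $\rho_n$ until it terminates or chooses bit $m$.
3. Put $V=\{(i,j):i,j\le m,\ \xi_i=1,\ \xi_j=0\}$.
4. If, for some $(i,j)\in V$, the pair $(p_i,p_j)$ is enumerated into $R$ within $m$ steps, raise the alarm.
5. If some $(i,j)\in V$ is enumerated into $\preceq$ within $m$ steps, stop. Otherwise go to the next stage.

Every stage takes finite time, by induction on $m$. If all earlier stages do, then every branch terminates or chooses bit $m$ in finite time. So the search in step 2 of stage $m$ ends. In particular, the sequence $(p_i)$ is total and computable.

*The alarm is never raised.* Suppose that $\rho$ is an alarm run extending $\rho_n$, and that the pair $(i,j)$ caused the alarm. The prefix of $\rho$ in $N_i$ has $\xi_i=1$, and its prefix in $N_j$ has $\xi_j=0$. By Lemma 8, the word $W_\rho$ belongs to $L(p_i)\setminus L(p_j)$ and has no factor $a^k$. Since $p_iRp_j$, this contradicts $(*)$.

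Thus $\rho_n$ and all its extensions are safe. For $m\ge i$, apply Lemma 7 throughout the finite part of the tree between $N_i$ and $N_m$. Branches that stop contribute nothing, so
$$\mathsf I\vdash\ p_i=Q+\sum\{[\rho]:\rho\in N_m,\ \xi_i(\rho)=1\}. \tag{$**$}$$
For $\rho\in N_m$, every word of $L([\rho])$ has length greater than $m$. Since $m$ is arbitrary, $L(p_i)=L(Q)$.

Suppose $i\preceq j$. Choose $m\ge i,j$ so large that this pair is enumerated within $m$ steps. By step 5, every $\rho\in N_{m+1}$ with $\xi_i(\rho)=1$ has $\xi_j(\rho)=1$. Now $(**)$ at level $m+1$ gives $\mathsf I\vdash p_i\le p_j$.

Suppose $i\not\preceq j$. Consider the branch on which $\xi_l=1$ exactly when $i\preceq l$. By transitivity it never stops. It never raises the alarm either, so it passes through every stage. It has $\xi_i=1$ and $\xi_j=0$, so step 4 shows that $(p_i,p_j)\notin R$. ∎

We also use a classical fact of Myhill and Smullyan. There are disjoint r.e. sets $K_0,K_1$ such that every set containing $K_0$ and disjoint from $K_1$ is undecidable, and is $\Sigma^0_1$-complete if it is r.e. Any effectively inseparable pair of r.e. sets has this property [13, Exercise 11-14], and both members of such a pair are $\Sigma^0_1$-complete. Fix such a pair.

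**Proof of Theorem 2(a) and (b).** For (a), apply Proposition 9 to the relation $T\vdash p\le q$, which satisfies $(*)$ by soundness. In the presence of $\mathsf I$, the relations $\le$ and $\sqsubseteq$ agree, and equality is inclusion in both directions.

For (b), given $m$, compute the index $n$ of a deterministic program that stops if $m\in K_0$, raises the alarm if $m\in K_1$, and otherwise runs forever.

- If $m\in K_0$, repeated use of Lemma 7 gives $\mathsf I\vdash[\rho_n]\le Q$.
- If $m\in K_1$, Lemma 8 gives $L([\rho_n])\not\subseteq L(Q)$.
- Otherwise Lemma 7 gives $L([\rho_n])\subseteq L(Q)\cup L([\rho])$ for arbitrarily long runs $\rho$. Hence $L([\rho_n])\subseteq L(Q)$.

So the r.e. set of $m$ with $T\vdash[\rho_n]\le Q$ separates $K_0$ from $K_1$, and is $\Sigma^0_1$-complete. The language inclusion holds exactly when $m\notin K_1$, so that problem is $\Pi^0_1$-hard. It lies in $\Pi^0_1$ because membership in these languages is decidable. ∎

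## 4. Proof of the main theorem

We transfer Proposition 9 from $\mathsf I$ to $\mathsf B$ by multiplying by one fixed term,
$$\kappa=(r+a)\,a^k\,b .$$

A *band* is a semigroup in which every element is idempotent. We write bands additively. By McLean's theorem [12], in any band the relation
$$x\sim y\iff x+y+x=x\ \text{ and }\ y+x+y=y$$
is a congruence with commutative quotient.

It follows that $x\sqsubseteq y$ holds in a band exactly when $x+y\sim y$. One direction follows by passing to the quotient. For the other, $x+y\sim y$ gives $y=y+(x+y)+y=y+x+y$. In particular, $\sqsubseteq$ is a preorder on every band.

**Lemma 10.**

*(i) Modulo any theory containing $\mathsf B$, the terms $\kappa e$ form a band under addition.*

*(ii) If $\mathsf I\vdash p\le q$, then $\mathsf B\vdash\kappa p\sqsubseteq\kappa q$.*

*(iii) Suppose $\kappa p\sqsubseteq\kappa q$ holds in languages for some value of $r$. Then every word of $L(p)$ without a factor $a^k$ lies in $L(q)$.*

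*Proof.* (i) Axioms 1 and 6 give
$$(r+a)+(r+a)=((r+a)+r)+a=r+a .$$
By axiom 4, every right multiple of an additive idempotent is an additive idempotent. So each $\kappa e$ is idempotent. These terms are closed under addition by axiom 3.

(ii) Let $F$ be the algebra of terms modulo $\mathsf B$. For $x,y\in F$, define
$$x\approx y\iff \kappa x=\kappa y\ \text{ and }\ \kappa ux=\kappa uy\text{ for all }u\in F .$$
This equivalence relation respects addition by axiom 3. It respects multiplication on either side by axiom 2. By (i), $x+x\approx x$ for all $x$. So $F/{\approx}$ is a band under addition.

By the two distributive laws, the relation $\sim$ on this band also respects multiplication. The quotient $(F/{\approx})/{\sim}$ therefore satisfies axioms 1–5, and its addition is commutative and idempotent. It is a model of $\mathsf I$.

If $\mathsf I\vdash p+q=q$, we obtain $p+q\sim q$ in $F/{\approx}$, and hence $q+p+q\approx q$. Multiplying by $\kappa$ gives $\kappa q+\kappa p+\kappa q=\kappa q$ in $F$.

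(iii) Let $J$ be the value of $r+a$. Then $a\in J$ and $Ja^kb\,L(p)\subseteq Ja^kb\,L(q)$. Let $w\in L(p)$ have no factor $a^k$. We can write
$$a^{k+1}bw=u\,a^kb\,w'\qquad\text{with }w'\in L(q).$$
The word on the left has just one occurrence of $a^kb$. Hence $w=w'$. ∎

**Proof of Theorem 1.** (a) Let $pRq$ mean $T\vdash\kappa p\sqsubseteq\kappa q$. This relation is r.e., and it satisfies $(*)$ by soundness and Lemma 10(iii). Take $(p_i)$ from Proposition 9 and put $e_i=\kappa p_i$.

If $i\preceq j$, then $\mathsf B\vdash e_i\sqsubseteq e_j$ by Lemma 10(ii). If $i\not\preceq j$, then $T\nvdash e_i\sqsubseteq e_j$. As $\mathsf B\subseteq T$, both equivalences follow.

For $\Sigma^0_1$-completeness, let $\preceq$ be the equivalence relation whose only non-singleton class is the halting set. This argument uses only that $T$ is a sound r.e. set containing $\mathsf B$; it need not be deductively closed.

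(b) Apply (a) to $\simeq$. By Lemma 10(i) and commutativity, the terms $e_i$ lie in a semilattice modulo $T$. So $T\vdash e_i=e_j$ if and only if $T$ proves both $e_i\sqsubseteq e_j$ and $e_j\sqsubseteq e_i$.

(c) Apply the construction in (a) to the equivalence relation whose non-singleton classes are $K_0$ and $K_1$. Choose $i_0\in K_0$ and $i_1\in K_1$, and let $\eta$ be $e_{i_1}\sqsubseteq e_{i_0}$. Then $T\nvdash\eta$. The equation is true in $\mathcal L$ because $L(p_{i_0})=L(p_{i_1})$.

Let $T'\supseteq\mathsf B$ be any theory with $T'\nvdash\eta$, and put
$$C=\{i:T'\vdash e_i\sqsubseteq e_{i_0}\}.$$
Then $K_0\subseteq C$. If some $i\in K_1$ belonged to $C$, then $T'$ would prove $e_{i_1}\sqsubseteq e_i$ and $e_i\sqsubseteq e_{i_0}$. By Lemma 10(i) and transitivity in bands, it would prove $\eta$. So $C$ separates $K_0$ from $K_1$. Since $C$ many-one reduces to $T'$, the claim follows. ∎

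## 5. Sharpness

**Proof of Theorem 2(c).** We first derive a necessary condition for provability. Put
$$M_N=M\cup\{utv:u,v\in\{a,b\}^*,\ |u|=|v|\ge N\}.$$
Let $L_N(p)$ be the result of substituting $M_N$ for $t$ in $p$. These languages decrease as $N$ grows, and $L_0=\widehat L$.

Relate $p$ and $q$ if, for every $N$, there is an $N'$ such that $L_{N'}(p)\subseteq L_N(q)$ and $L_{N'}(q)\subseteq L_N(p)$. This relation is a congruence containing the idempotent semiring laws. It contains axiom 5 because $L_N(b+sts)=M_{N+1}$. Consequently,
$$\mathsf I\vdash p\le q\ \Longrightarrow\ L_N(p)\subseteq\widehat L(q)\text{ for all sufficiently large }N. \tag{N}$$

Now let $q$ have degree at most $2$, and let $\ell$ be the maximum length of its monomials. For a monomial $w$, let $w^{(N)}$ be the finite set obtained by replacing every $t$ with $s^Nts^N$. Note that $w^{(N)}\subseteq L_N(w)$.

*Claim.* If $N\ge\ell$ and $w^{(N+1)}\subseteq\widehat L(q)$, then $w^{(N)}\subseteq\widehat L(q)$.

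Take $u\in w^{(N)}$ and replace each $t$ by $ata$, obtaining $u'\in w^{(N+1)}$. The word $u'$ arises from a monomial of $q$ by substituting at most two words of $\widehat M$. Each substituted word is the first or the last of these. It therefore starts within the first $\ell$ positions of $u'$ or ends within the last $\ell$ positions.

Every $t$ in $u'$ has more than $\ell$ symbols on each side. So no substituted word is $t$ itself, and each $t$ in $u'$ lies together with its two neighbours at the centre of a substituted word. Deleting those neighbours keeps that word in $\widehat M$. Thus $u\in\widehat L(q)$, proving the claim.

By (U), $w$ is provably the sum of $w^{(\ell)}$ and finitely many monomials $w'$ of smaller degree. By (N), the claim and (C), we have $\mathsf I\vdash w\le q$ if and only if
$$w^{(\ell)}\subseteq\widehat L(q)\quad\text{and}\quad \mathsf I\vdash w'\le q\text{ for each of these }w'.$$
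The first condition is decidable, and the second is empty when $w$ has degree $0$. Recursion on the degree therefore decides $\mathsf I\vdash w\le q$. To decide $\mathsf I\vdash p\le q$, test each monomial of $p$. ∎

**Proof of Theorem 3.** For each omitted axiom we give a structure satisfying the other five, and take all equations between terms that hold in it. In every case $r$ has the same value as $a$. Axiom 6 then holds whenever addition is idempotent.

*Omitting axiom 5.* Use finite languages over $\{a,b,t\}$, with $t$ as a third letter. Equality is decidable. Substituting $M$ for $t$ proves soundness.

*Omitting axiom 1 or axiom 6.* Let $\lambda=1/2$ in the first case and $\lambda=1$ in the second. In the free associative algebra $\mathbb Q\langle X,Y\rangle$, keep the usual product and interpret addition as $x\oplus y=\lambda(x+y)$. Set
$$t=Y,\qquad b=\lambda^{-1}Y-XYX,\qquad a=\lambda^{-1}X-b .$$
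Then $s=X$, and axioms 2–5 hold. The operation $\oplus$ is idempotent for $\lambda=1/2$ and associative for $\lambda=1$. Equality is decidable by expanding polynomials.

For soundness, map this algebra into the power series in noncommuting letters $\mathbf a,\mathbf b$ by
$$X\mapsto\mathbf x=\lambda(\mathbf a+\mathbf b),\qquad Y\mapsto\sum_{n\ge0}\lambda^{n+1}\mathbf x^n\,\mathbf b\,\mathbf x^n .$$
This sends $a$ to $\mathbf a$ and $b$ to $\mathbf b$. By induction, the value of each term is sent to a series with nonnegative coefficients whose support is the language of that term.

*Omitting axiom 2.* Use sets of finite binary trees with leaves labelled $a$ or $b$. Addition is union, and multiplication joins two trees under a new root. Interpret $t$ as the least solution of axiom 5. Every term effectively denotes a regular tree language, and equality of regular tree languages is decidable [15]. Taking yields proves soundness.

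*Omitting axiom 3.* Read terms as processes of Basic Process Algebra modulo bisimilarity. Here $a,b$ are actions, $+$ is choice, $\cdot$ is sequential composition, and $t$ is defined by the guarded equation 5. Bisimilarity is a congruence satisfying axioms 1, 2, 4, 5 and $x+x=x$.

All these processes are normed: from every reachable state they can terminate. Bisimilarity of normed, guarded processes of this algebra is decidable [14]. Bisimilar processes have the same terminating traces, which proves soundness.

*Omitting axiom 4.* Reverse the multiplication in the preceding structure. Axiom 5 is unchanged up to associativity. The traces of a term now form the reversal of its language, so the theory is again sound and decidable. ∎

## 6. Pure $\mu$-semirings

We now allow all $\mu$-expressions, taken up to renaming of bound variables. Letters are constants.

A *$\mu$-semiring* [1, 7] is a semiring $A$ in which each expression $e$ has a value $e^A(\nu)$ under each valuation $\nu$. Variables and semiring operations have their usual meaning. In addition,
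$$(e[f/x])^A(\nu)=e^A\bigl(\nu[x\mapsto f^A(\nu)]\bigr),$$
and the implication $\forall x\,(e=f)\to\mu x\,e=\mu x\,f$ holds. No fixed-point equation is assumed.

**Proof of Theorem 4.** Let $\equiv$ be the least equivalence relation on expressions that contains all instances of the semiring axioms and is compatible with $+$, $\cdot$ and each $\mu x$. It is preserved by capture-avoiding substitution.

*Completeness.* If $e\equiv f$, then $e=f$ holds in every $\mu$-semiring. Conversely, the $\equiv$-classes form a semiring. Evaluate an expression in it by simultaneously substituting representatives for its free variables. Compatibility makes this well defined, and the substitution condition holds.

To check the remaining implication, suppose that $e$ and $f$ have equal values under $\nu[x\mapsto c]$ for every class $c$. Let $\theta$ choose representatives of the values of their free variables other than $x$. Take for $c$ the class of a fresh variable $z$. Then $e[\theta,z/x]\equiv f[\theta,z/x]$. Applying $\mu z$ shows that $\mu x\,e$ and $\mu x\,f$ have equal values under $\nu$.

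So the classes form a $\mu$-semiring. Evaluating each variable as its own class shows that every valid equation belongs to $\equiv$.

*Normal forms.* Take fresh variables $z_0,z_1,\dots$. Give the name $z_d$ to every binder lying inside exactly $d$ other binders (de Bruijn levels). For subexpressions of expressions so named, define a noncommutative polynomial $P(g)$ over $\mathbb N$ as follows:

- letters and variables are indeterminates;
- $P$ commutes with $0$, $1$, $+$ and $\cdot$;
- $P(\mu z_d\,g)$ is a new indeterminate indexed by the pair $(d,P(g))$.

We claim that $e\equiv f$ if and only if $P(e)=P(f)$.

The relation $\equiv$ is generated by applications of a single semiring axiom inside a context. Such an application moves no subexpression across a binder. It therefore remains an application of the same axiom after binders are named by level, and it preserves $P$.

Conversely, we show that $P(g)=P(g')$ implies $g\equiv g'$, by induction on the nesting of $\mu$. Outermost $\mu$-subexpressions that receive the same indeterminate are equivalent, by the induction hypothesis and compatibility. Once these are identified, $g\equiv g'$ follows because noncommutative polynomials over $\mathbb N$ form the free semiring.

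*Algorithm.* Process the levels of $e$ and $f$ from the deepest outwards. At each level, compare the bodies of the $\mu$-subexpressions pairwise. Replace these subexpressions by new indeterminates, using the same one exactly when the bodies are equal as polynomials. Finally, compare the two remaining $\mu$-free expressions.

On an input of size $n$ this takes $O(n^2)$ identity tests for noncommutative arithmetic formulas of size $O(n)$. Each test takes deterministic polynomial time by the theorem of Raz and Shpilka [16]. ∎
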